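# Impact of weak localization on pulsed transmission: Transverse self-trapping in the crossover from quasi-1D to slab geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the time-dependent diffusion coefficient, $D(t)$, of an open diffusive sample from the nonlinear $\sigma$ model, with no self-consistent closure and no fitted parameter. The crossover from a quasi-1D to a slab geometry is found to contain a transition. At a time $t_s$, obtained in closed form for every cross-section, the fluctuation that dominates the delayed signal becomes unstable against transverse modulation. For a planar waveguide we find the global minimum of the action for every width and time, and $D(t)$ has a kink at $t_s$. For a wide three-dimensional sample we sum the leading late-time terms of all orders of weak localization, to exponential accuracy. The sum changes the decay rate only slightly until $t_c\simeq0.31\,k^2\ell L\,t_D$, and ceases to be a small correction beyond it. Here $k$ is the wave number, $\ell$ the mean free path, $L$ the thickness and $t_D$ the diffusion time. The time $t_c$ does not depend on the radius, and it doubles in a slab without walls.

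## I. Introduction

Weak localization (WL) slows the decay of a pulse transmitted through a random medium. The effect is usually expressed as a time-dependent diffusion coefficient, which was measured with microwaves in quasi-1D samples [1]. Zhang *et al.* [2] followed $D(t)$ from a tube to a slab by solving numerically a Bethe-Salpeter equation with a self-consistent, spatially averaged vertex. They found a smooth crossover from a linear fall to a nearly constant value. Skipetrov and van Tiggelen kept the dependence of the vertex on depth and obtained a weak logarithmic fall in a slab [3]. Self-consistent theory remains in use for interpreting experiments [4], but it is uncontrolled beyond first order in WL.

Controlled results come from the nonlinear $\sigma$ model [5]. Frahm summed all orders in a quasi-1D sample at times of order $\sqrt{t_Dt_H}$, where $t_H$ is the Heisenberg time [6]. Muzykantskii and Khmelnitskii showed that later times are governed by a saddle point [7]. It gives Mirlin's law $D(t)/D_0=1-2t/t_H$ for $\sqrt{t_Dt_H}\ll t\ll t_H$ [8]. The saddle points in these works depend on a single coordinate, either along a wire or along the radius of a sample open on all sides. For the passage between these cases, Ref. [7] gives only an estimate. To our knowledge, the dependence on aspect ratio has not been obtained beyond first order in a controlled way.

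In this work we obtain it, with three results.

1. For any cross-section, we find the exact time $t_s$ at which the quasi-1D saddle point loses stability, Eq. (15).
2. For a planar waveguide of any aspect ratio, we find $D(t)$ in closed form on both sides of $t_s$, Eqs. (14), (17) and (18). In a wide guide it reduces to the elementary formula (23).
3. For a wide cylinder or a slab, we evaluate the all-order WL series, Eq. (9). It has a sharp threshold $t_c$, Eq. (25), which no finite order reveals.

Our physical inputs are the $\sigma$ model, its standard saddle-point prescription, and a power-counting reduction at late times. The statements about the resulting variational problem and series are proved.

## II. Theory

The sample is $\Sigma\times(0,L)$, with open ends, and $L$ includes the extrapolation lengths. The medium is reciprocal and lossless. The cross-section $\Sigma$ has measure $A$ and dimension $d$.

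- For a planar guide, $d=1$ and $\Sigma$ is an interval of width $W$ with reflecting ends.
- For a cylinder, $d=2$ and $\Sigma$ is a bounded connected region with a smooth reflecting wall, such as a disc of radius $R$.
- A slab without walls is represented by a periodic rectangle of any size.

The eigenvalues of $-\nabla^2$ on $\Sigma$ are $0=\mu_0<\mu_1\le\cdots$. With $\nu$ the density of states, we define

$$t_D=\frac{L^2}{\pi^2D_0},\qquad t_H=2\pi\nu AL,\qquad g_L=2\pi\nu D_0L^{d-1}.\tag{1}$$

Thus $g_L\gg1$ is the conductance of a square or cube of side $L$. For scalar waves in three dimensions, $g_L=k^2\ell L/3\pi$. The time-independent part of WL is included in $D_0$ and is not calculated here. For plane-wave excitation, the average total transmitted intensity $\langle I(t)\rangle$ defines

$$\frac{D(t)}{D_0}=-t_D\,\frac{d}{dt}\ln\langle I(t)\rangle .\tag{2}$$

The Laplace transform of $\langle I(t)\rangle$, with variable $s$, is a two-point function of the orthogonal $\sigma$ model. In the rational replica parametrization its action is

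$$S=\pi\nu\int\operatorname{tr}\left[D_0(1-BB^T)^{-1}\nabla B\cdot(1-B^TB)^{-1}\nabla B^T+s\,BB^T(1-BB^T)^{-1}\right].\tag{3}$$

Here $B$ is a real $N\times N'$ matrix that vanishes at the open ends, and $N,N'\to0$.

### Saddle point

The saddle point of Refs. [7,8] has one nonzero element, $B_{11}=\tanh(\theta/2)$. Inverting the Laplace transform imposes a constraint, and to leading order in the conductance

$$-\ln\langle I(t)\rangle=\min\left\{\frac{\pi\nu D_0}{4}\int(\nabla\theta)^2\;:\;\frac{\pi\nu}{2}\int(\cosh\theta-1)=t\right\}.\tag{4}$$

A stationary point obeys

$$\nabla^2\theta+\lambda\sinh\theta=0,\qquad D(t)/D_0=\lambda L^2/\pi^2,\tag{5}$$

with $\theta=0$ at the ends and $\partial_n\theta=0$ at the walls. The second relation holds because the Lagrange multiplier $D_0\lambda$ is the derivative of the action with respect to $t$.

For a planar guide the minimum exists. In three dimensions $\theta$ can concentrate at a point at no cost, which signals a separate contribution from microscopic traps [7,9]. We therefore also need a method that isolates WL.

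### Late-time series for $d=2$

For $t\gg t_D$, only the mode $\psi(z)=\sqrt{2/L}\,\sin(\pi z/L)$ is singular. We put $B=\psi(z)Y(\mathbf r)/\sqrt{2\pi\nu}$, with $\mathbf r\in\Sigma$, and $s=\sigma-1/t_D$. The quartic part of Eq. (3) is then proportional to

$$2D_0\int\psi^2\psi'^2dz-\frac1{t_D}\int\psi^4dz=\frac{1}{Lt_D}-\frac{3}{2Lt_D}.$$

This gives an attractive interaction:

$$S=\int_\Sigma\operatorname{tr}\left[\frac{D_0}{2}\nabla Y\cdot\nabla Y^T+\frac\sigma2\,YY^T-\frac b4(YY^T)^2\right],\qquad b=\frac{A}{t_Dt_H}=\frac{D_0}{g_Lt_D}.\tag{6}$$

The three terms are comparable when $t/t_D\sim(R/L)^2\sim g_L$, and then $B^2\sim1/g_L$. Every omitted vertex has an extra factor $B^2$, $\sigma t_D$ or $L^2\nabla_\perp^2$. It is therefore smaller by $1/g_L$, up to logarithms.

The other longitudinal modes have a gap of at least $3/t_D$. Eliminating them produces only such vertices, small corrections to the quartic terms, and shifts that are absorbed in $t_D$ and $D_0$. Equation (6) thus contains the leading late-time term of every order of WL. For a smaller radius $R\gg L$ it remains valid while $B^2\sim t/t_H$ is small.

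The only ultraviolet divergence of Eq. (6) is a logarithmic shift of $1/t_D$. We cut it off by smearing the vertex with the heat kernel $C=e^{\epsilon D_0\nabla^2}$ of $\Sigma$, where $\epsilon$ is of order $t_D$. The kernel is positive, and its maximum $\kappa$ is of order $1/D_0\epsilon$.

We decouple the vertex with a real symmetric $N\times N$ Gaussian field,

$$\mathbb E\,V_{ij}(\mathbf r)V_{kl}(\mathbf r')=b\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,C(\mathbf r,\mathbf r').$$

The determinant produced by the $Y$ integral equals one at $N'=0$. Hence

$$\langle I(t)\rangle\propto e^{-t/t_D}F_0,\qquad F_N=\mathbb E\,(f,e^{t\mathcal H}f),\qquad\mathcal H=D_0\nabla^2+V,\tag{7}$$

where $f$ is the constant vector $\mathbf e_1/\sqrt A$. Wick's theorem gives

$$F_N=\sum_\Gamma b^{|\Gamma|}\,U_\Gamma(t)\,\Omega_\Gamma(N).\tag{8}$$

The sum runs over pairings $\Gamma$ of ordered times in $(0,t)$ by $|\Gamma|$ chords. The weight $U_\Gamma\ge0$ is a time integral of products of heat kernels. Each chord joins its four indices in one of two ways. The polynomial $\Omega_\Gamma(N)$ is the sum of $N^J$ over these $2^{|\Gamma|}$ choices, where $J$ is the number of closed index loops.

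Equation (8) defines $F_N$ for all real $N\ge0$. It converges, since it is bounded by $\exp[(1+N)b\kappa t^2]$.

### Evaluation of the series

We now show that

$$\frac1t\ln F_0=\Phi(bt)+o(\kappa),\qquad\Phi(\gamma)=\max_{\|\phi\|=1}\left[\gamma\,(\phi^2,C\phi^2)-D_0\|\nabla\phi\|^2\right].\tag{9}$$

This holds for fixed $\Sigma$ in each of two limits:

- (i) $t\to\infty$ at fixed $bt$ and $\epsilon$;
- (ii) $\epsilon\to0$ at fixed $b$ and $t$.

Both describe $g_L\to\infty$ with $t/t_D\propto g_L$. In (i) the ratio $R/L$ is fixed, and in (ii) it grows as $g_L^{1/2}$. Note that $\Phi\ge0$ and that $\Phi$ increases with slope at most $\kappa$.

*Removing the replica limit.* Suppose a choice of index connections has $J\ge1$ closed loops. Some two consecutive time segments then lie on different index lines. Switching the connection at the chord where they meet merges these lines, as in the familiar transformation of circuits in a four-valent graph. After $J$ switches, at distinct chords, no closed loop remains.

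There are consequently at most $\binom{|\Gamma|}{J}\Omega_\Gamma(0)$ choices with $J$ loops. For any $\eta>0$ this implies

$$\Omega_\Gamma(\eta)\le(1+\eta)^{|\Gamma|}\,\Omega_\Gamma(0),\qquad F_\eta(b)\le F_0\big((1+\eta)b\big).$$

All terms in Eq. (8) are nonnegative. For $\eta=2^{-M}$, Hölder's inequality therefore gives $F_1^{M+1}\le F_\eta F_2^M$. With $b'=b/(1+2^{-M})$ we obtain

$$\frac{F_1(b')^{M+1}}{F_2(b')^{M}}\le F_0(b)\le F_1(b).\tag{10}$$

It remains to estimate the ordinary Gaussian averages $F_1$ and $F_2$.

*Lower bound on $F_1$.* Let $\phi\ge0$ attain the maximum in Eq. (9), with $\gamma=bt$. For $N=1$ the kernel of $e^{t\mathcal H}$ is positive. Together with Jensen's inequality this gives

$$A\|\phi\|_\infty^2F_1\ge\mathbb E\,(\phi,e^{t\mathcal H}\phi)\ge\mathbb E\,e^{t(\phi,\mathcal H\phi)}=e^{t\Phi(\gamma)}.$$

The Euler equation is $-D_0\nabla^2\phi+\mu\phi=2\gamma(C\phi^2)\phi$, with $\mu\ge\Phi\ge0$ and $C\phi^2\le\kappa$. Hence $-D_0\nabla^2\phi\le2\gamma\kappa\phi$, which implies $\phi\le e^{2\gamma\kappa\epsilon}C\phi$. Since $(C\phi)^2\le C\phi^2\le\kappa$, we find

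$$\ln F_1\ge t\Phi(\gamma)-\ln(A\kappa)-4\gamma\kappa\epsilon .\tag{11}$$

*Upper bound on $F_1$ and $F_2$.* We have $F_N\le\mathbb E\,e^{G}$, where $G=t\sup(\phi,\mathcal H\phi)$ and the supremum is over normalized $N$-component functions. For a Lipschitz function $G$ of a standard Gaussian vector $\xi$, it is known [10] that

$$\ln\mathbb E\,e^{G(\xi)}\le\mathbb E\,\sup_h\left[G(\xi+h)-|h|^2/2\right].$$

The quantity $(\phi,V\phi)$ is linear in $\xi$, with variance at most $2b(|\phi|^2,C|\phi|^2)$. Maximizing over $h$ first gives

$$\ln F_N\le t\,\mathbb E\sup_\phi\left[(\phi,V\phi)+\gamma(|\phi|^2,C|\phi|^2)-D_0\|\nabla\phi\|^2\right].$$

We assign a fraction $\delta$ of the gradient term to the first term, and use $\|\nabla|\phi|\|\le\|\nabla\phi\|$ in the rest. The Hölder and Sobolev inequalities give

$$(\phi,V\phi)\le\|V\|_4\|\phi\|_{8/3}^2\le\text{const}\cdot\|V\|_4\big(1+\|\nabla\phi\|^{1/2}\big).$$

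Since $\mathbb E\|V\|_4^4\le\text{const}\cdot(b\kappa)^2$, it follows for $N=1,2$ that

$$\ln F_N\le t\,\Phi\!\left(\frac{\gamma}{1-\delta}\right)+t\rho_\delta,\qquad\rho_\delta=c_\delta\left[(b\kappa)^{1/2}+(b\kappa)^{2/3}\right].\tag{12}$$

The constant $c_\delta$ does not depend on $b$, $t$ or $\epsilon$.

Combining Eqs. (10)–(12), with $\delta'=\delta/(1-\delta)$, we have

$$-\kappa\gamma(2^{-M}+M\delta')-M\rho_\delta-\frac{M+1}{t}\left[\ln(A\kappa)+4\gamma\kappa\epsilon\right]\le\frac{\ln F_0}{t}-\Phi(\gamma)\le\kappa\gamma\delta'+\rho_\delta .$$

Divide by $\kappa$ and take limit (i) or (ii). Then let $\delta\to0$, and finally $M\to\infty$. This proves Eq. (9).

## III. Results and Discussions

We write $K_m$ and $E_m$ for the complete elliptic integrals with parameter $m$, and put $m'=1-m$. We use the classical relations

$$\frac{dK_m}{dm}=\frac{E_m-m'K_m}{2mm'},\qquad\frac{dE_m}{dm}=\frac{E_m-K_m}{2m},\qquad\sqrt{m'}<\frac{E_m}{K_m}<1-\frac m2 .\tag{13}$$

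### (a) quasi-1D system

We first recall the transversely uniform solution of Eq. (5) [7,8]. The function $y=\sinh(\theta/2)$, with maximum $y_0$, obeys $y'^2=\lambda(y_0^2-y^2)(1+y^2)$. With $j=y_0^2/(1+y_0^2)$, the positive solution is $y=y_0\,\mathrm{cn}\big(K_j(2z/L-1)\,|\,j\big)$. It gives

$$\frac{D(t)}{D_0}=\frac{4(1-j)K_j^2}{\pi^2},\qquad\frac{t}{t_H}=\frac12\left[\frac{E_j}{(1-j)K_j}-1\right].\tag{14}$$

Small $j$ reproduces $1-2t/t_H$. The time increases with $j$. Indeed, with $r=E_j/K_j$, the logarithmic derivative of $E_j/(1-j)K_j$ is $[2-r-(1-j)/r]/[2j(1-j)]$, which is positive by Eq. (13).

**For any cross-section, this solution is unstable against transverse modulation exactly when $t>t_s$, where $t_s$ is given by Eq. (14) at**

$$4jK_j^2=\mu_1L^2.\tag{15}$$

To see this, consider a perturbation proportional to the $i$th transverse eigenfunction, $i\ge1$. It preserves the constraint to first order. Its second variation is governed by the operator $-\partial_z^2-\lambda\cosh\theta+\mu_i$. Differentiating the equation for $y$ gives

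$$(-\partial_z^2-\lambda\cosh\theta)\,y=-\lambda y_0^2\,y .$$

Because $y$ is positive and vanishes at the ends, it is the ground state. The lowest transverse eigenvalue is therefore $\mu_1-\lambda y_0^2=\mu_1-4jK_j^2/L^2$, which proves Eq. (15).

The two limits are

$$\frac{t_s}{t_H}\simeq\frac{e^{L\sqrt{\mu_1}}}{16L\sqrt{\mu_1}}\quad(\mu_1L^2\gg1),\qquad\frac{t_s}{t_H}\simeq\frac{\mu_1L^2}{4\pi^2}\quad(\mu_1L^2\ll1).$$

For a disc, $\sqrt{\mu_1}=1.841/R$. The first limit makes precise the estimate of Ref. [7], and it shows that the instability is irrelevant in long microwave tubes. The second shows that a wide sample leaves the quasi-1D law long before the Heisenberg time.

### (b) crossover from quasi-1D to slab geometry

For a planar guide, $0<x<W$, the whole crossover can be solved. Let $w=W/L$.

**For $t\le t_s$ the global minimum in Eq. (4) is the uniform solution. For $t>t_s$ it is attained by**

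$$\tanh\frac\theta4=\alpha\;\mathrm{sn}\!\left(\frac{2K_nz}{L}\,\Big|\,n\right)\mathrm{dn}\!\left(\frac{K_mx}{W}\,\Big|\,m\right),\qquad\alpha=\frac{K_m}{2wK_n},\qquad n=\alpha^4(1-m),\tag{16}$$

**and**

$$\frac{D(t)}{D_0}=\frac1{\pi^2}\left[4(1+n)K_n^2-\frac{(2-m)K_m^2}{w^2}\right],\tag{17}$$

$$\frac{t}{t_H}=\frac{K_mE_m-4w^2K_n(K_n-E_n)}{4w^2(1+n)K_n^2-(2-m)K_m^2}.\tag{18}$$

**Each $t>t_s$ corresponds to exactly one pair $(m,n)$.**

Separated solutions of the sinh-Gordon equation are known from Abresch's work on tori of constant mean curvature, and Spruck studied the Dirichlet problem on a rectangle [11]. The maximum-principle step below is of the type introduced by Shiffman [12]. We give the full argument for the present boundary conditions.

*Existence.* In two dimensions $\int\cosh\theta$ is weakly continuous in the Dirichlet norm, by Trudinger's embedding, so a minimizer exists. Taking $|\theta|$ and rearranging it monotonically in $x$ preserves the constraint and does not raise the action [13]. We may therefore take $\theta\ge0$ and nonincreasing in $x$.

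Multiplying Eq. (5) by $\theta$ shows that $\lambda>0$. Odd reflection in the ends and even reflection in the walls show that $\theta$ is smooth up to the boundary. By the maximum principle and Hopf's lemma, $\theta>0$ inside and $\theta_z\ne0$ at the ends.

*Separation.* Put $u=\tanh(\theta/4)$, $v=\ln u$ and $c=\coth v$. Equation (5) becomes

$$\nabla^2v=cP,\qquad P=\lambda+|\nabla v|^2 .$$

Let $h=v_{xz}$. We apply $\partial_x\partial_z$ and use $dc/dv=1-c^2$, together with

$$v_xP_z+v_zP_x=2h|\nabla v|^2+2cPv_xv_z,\qquad P_{xz}=2cPh+2\nabla v\cdot\nabla h .$$

The terms in $v_xv_z$ cancel, leaving

$$\nabla^2h=2c\,\nabla v\cdot\nabla h+\left[(1+c^2)\lambda+(3-c^2)|\nabla v|^2\right]h .$$

The function $y=\sinh(\theta/2)=-1/\sinh v$ satisfies

$$\nabla y=-cy\nabla v,\qquad\nabla^2y=\left[(c^2-1)|\nabla v|^2-c^2\lambda\right]y .$$

Therefore

$$\nabla^2(yh)=\left(\lambda+2|\nabla v|^2\right)yh .\tag{19}$$

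On the walls $v_x=0$, so $h=0$ there. Near $z=0$ the function $v-\ln z$ is smooth, so $h$ is bounded and $yh\to0$. The same holds at $z=L$. The coefficient in Eq. (19) is positive, so $yh$ has neither a positive maximum nor a negative minimum. Thus $h\equiv0$ and $u=Z(z)X(x)$.

*Identification.* In terms of $u$, Eq. (5) reads

$$(1-u^2)\nabla^2u+2u|\nabla u|^2+\lambda u(1+u^2)=0 .\tag{20}$$

Normalize $Z=z+O(z^3)$ and let $q=X(0)$. At order $z$, Eq. (20) gives $X''=\text{const}\cdot X-2X^3$. Writing the constant as $q^2(2-m)$, we have $X=q\,\mathrm{dn}(qx|m)$.

Positivity, monotonicity and $X'(W)=0$ leave two cases. Either $m=0$, which is the uniform solution, or $0<m<1$ and $qW=K_m$.

Define $p^2$ and $np^2$ by

$$p^2(1+n)=\lambda+q^2(2-m),\qquad np^4=q^4(1-m).\tag{21}$$

They are the roots of a monic quadratic that is positive at $0$ and equals $-\lambda q^2$ at $q^2$. Hence we may take $0<np^2<q^2<p^2$. For $Z=\mathrm{sn}(pz|n)/p$, the left side of Eq. (20) equals

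$$u\left\{2\left[np^4-q^4(1-m)\right]Z^2+\left[\lambda+q^2(2-m)-p^2(1+n)\right](1+u^2)\right\}=0 .$$

At fixed $x$, Eq. (20) is a second-order ordinary differential equation for $Z$, so this is the only solution with the given initial data. Positivity requires $pL=2K_n$. With $\alpha=q/p$ we obtain Eqs. (16) and (17).

*The time.* Multiplying Eq. (5) by $(x-W)\theta_x+z\theta_z$ and integrating gives

$$2\lambda\int(\cosh\theta-1)=\frac L2\int_0^W\theta_z^2\Big|_{z=L}dx-W\int_0^L\left[\frac{\theta_z^2}{2}-\lambda(\cosh\theta-1)\right]_{x=0}dz .\tag{22}$$

At $z=L$ we have $|\theta_z|=4q\,\mathrm{dn}(qx|m)$, so the first term is $8K_mE_m/w$. Equation (21) can be written $\lambda=p^2(1-\alpha^2)(1-n/\alpha^2)$. With this, the last integrand is

$$8p^2\left[n\,\mathrm{sn}^2\zeta+\alpha^2\frac{d}{d\zeta}\,\frac{\mathrm{sn}\,\zeta\;\mathrm{cn}\,\zeta\;\mathrm{dn}\,\zeta}{1-\alpha^2\,\mathrm{sn}^2\zeta}\right],\qquad\zeta=pz .$$

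The second term of Eq. (22) is therefore $32wK_n(K_n-E_n)$. Since $t/t_H=\int(\cosh\theta-1)/4LW$, Eq. (18) follows.

*Selection of the minimum.* The conditions in Eq. (16) are equivalent to $2w\,n^{1/4}K_n=m'^{1/4}K_m$. By Eq. (13),

$$\frac{d(m'^{1/4}K_m)}{dm}=\frac{m'^{1/4}\left[2E_m-(2-m)K_m\right]}{4mm'}<0,$$

$$\frac{d(K_mE_m)}{dm}=\frac{E_m^2-m'K_m^2}{2mm'}>0,\qquad\frac{d\left[(2-m)K_m^2\right]}{dm}=\frac{K_m\left[(2-m)E_m-2m'K_m\right]}{mm'}>0 .$$

Thus $n$ is a decreasing function of $m$. The numerator of Eq. (18) then increases with $m$, while the denominator decreases and reaches zero at $\alpha=1$. Hence $t$ increases strictly, and without bound, along the branch.

At $m=0$ the branch meets the uniform solution with $\lambda y_0^2=\theta_z(0)^2/4=4q^2=\pi^2/W^2=\mu_1$. This is the point $t=t_s$. For $t\le t_s$ there is therefore no nonuniform candidate. For $t>t_s$ there is exactly one, and the uniform solution is unstable. This completes the proof.

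Two consequences are simple for $w\gg1$, where $n$ is negligible. First, at small $m$,

$$K_mE_m\simeq\frac{\pi^2}{4}\left(1+\frac{m^2}{32}\right),\qquad(2-m)K_m^2\simeq\frac{\pi^2}{2}\left(1+\frac{3m^2}{32}\right).$$

At $t_s=t_H/4w^2$, the slope of $D(t)/D_0$ therefore jumps from $-2/t_H$ to $-6/t_H$. The transition is analogous to soliton formation in an attractive condensate on a ring [14]. At finite conductance the kink is rounded. It is sharp when $t_s^2\gg t_Dt_H$, that is, when $w\ll g_L^{1/3}$.

Second, let $w\to\infty$ at fixed $\alpha$. Then $m\to1$ and $n\to0$, and

$$\tanh\frac\theta4=\frac{\alpha\sin(\pi z/L)}{\cosh(\pi\alpha x/L)} .$$

The fluctuation is now bound to one wall. Equations (17) and (18) become $D/D_0=1-\alpha^2$ and $t/t_D=\pi g_L\alpha/(1-\alpha^2)$, so that

$$\boxed{\;\frac{D(t)}{D_0}=\frac{2}{1+\sqrt{1+4\tau^2}},\qquad\tau=\frac{t}{\pi g_Lt_D}\;}\tag{23}$$

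The width has dropped out, so the nonexponential decay survives when $t_H\to\infty$. The initial fall is quadratic in time. At late times $\langle I\rangle\sim t^{-\pi g_L}$, with half the exponent known for a fluctuation far from any wall [8]. Equation (23) applies from $t\gg g_L^{2/3}t_D$ until $|\nabla\theta|$ approaches $1/\ell$.

### (c) slab geometry

We return to the three-dimensional samples of Ref. [2]. The one-chord term of Eq. (8) gives, for $t\gg\epsilon$,

$$\frac{d}{dt}\frac{D(t)}{D_0}=-\frac1{t_H}\sum_{i\ge0}e^{-D_0\mu_it}.\tag{24}$$

This allows two checks of Eq. (6).

- If only $\mu_0$ contributes, the three two-chord diagrams have $\Omega_\Gamma(0)=1,1,3$. Then $F_0=1+a+5a^2/6+\cdots$ with $a=t^2/2t_Dt_H$, as found by Frahm [6].
- In a slab, Eq. (24) gives $D/D_0=\text{const}-(\ln t)/4\pi g_L$. This is the logarithm of Ref. [3], once its return-probability coefficient $12\pi/k^2\ell$ is replaced by the value $6\pi/k^2\ell$ used in Ref. [2].

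Each higher order grows only as a power of $\ln(t/\epsilon)$. Their sum behaves differently. Let $Q$ be the Townes profile, the positive decaying solution of $\nabla^2Q-Q+Q^3=0$ in the plane, for which $\|Q\|^2\simeq11.70$. Define

$$\boxed{\;\frac{t_c}{t_D}=\frac{\|Q\|^2}{4}\,g_L\simeq0.31\,k^2\ell L\;}\tag{25}$$

for a sample with a smooth reflecting wall, and twice this value for a slab without walls.

**In limit (ii), $\epsilon\ln F_0$ tends to zero for $t<t_c$ and stays above a positive constant for $t>t_c$, whatever the size and shape of the cross-section.**

Bass and Chen found a threshold of this kind for the self-intersections of planar Brownian motion, which corresponds to $N=1$ without walls [15]. The physical case $N=0$ is reached through Eq. (10).

By Eq. (9), it suffices to study $\Phi$ on the two sides of $\gamma_c=bt_c$. Weinstein's sharp inequality in the plane is [16]

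$$\int\phi^4\le\frac{2}{\|Q\|^2}\,\|\nabla\phi\|^2\,\|\phi\|^2 .$$

By even reflection, the sharp constant in a half-plane is twice as large. The constant that applies to our sample is thus $D_0/\gamma_c$ in both cases.

Let $\gamma<\gamma_c$. Choose smooth functions $\chi_i$ with $\sum\chi_i^2=1$. Take their supports so small that, after flattening the wall, the inequality holds on each with constant $D_0/\gamma$. For $\|\phi\|=1$,

$$\|\phi\|_4^2\le\sum_i\|\chi_i\phi\|_4^2\le\sqrt{\frac{D_0}{\gamma}}\sum_i\|\nabla(\chi_i\phi)\|\,\|\chi_i\phi\|\le\sqrt{\frac{D_0}{\gamma}}\left(\|\nabla\phi\|^2+\text{const}\right)^{1/2}.$$

Since $(\phi^2,C\phi^2)\le\int\phi^4$, the function $\Phi(\gamma)$ is bounded uniformly in $\epsilon$.

Now let $\gamma>\gamma_c$. By sharpness, there is a smooth normalized function $\varphi$ of compact support in the closed half-plane with $\gamma\int\varphi^4>D_0\|\nabla\varphi\|^2$. We place it at the wall and scale it to width $\Lambda\sqrt{D_0\epsilon}$. Without walls we use the whole plane instead. The bound $e^{-x}\ge1-x$ gives $(\phi^2,C\phi^2)\ge\int\phi^4-\epsilon D_0\|\nabla(\phi^2)\|^2$, and so

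$$\Phi(\gamma)\ge\frac{\gamma\int\varphi^4-D_0\|\nabla\varphi\|^2-\gamma\Lambda^{-2}\|\nabla(\varphi^2)\|^2+o(1)}{\Lambda^2D_0\epsilon}.$$

For large fixed $\Lambda$ the numerator is positive, which proves the statement.

The quantity $(t_D/t)\ln F_0$ is the time average of $1-D/D_0$, and $\epsilon$ is of order $t_D$. The nearly constant $D(t)$ of a slab is therefore stable against all orders of WL up to $t_c$, and no further.

Equation (9) in limit (i) also describes cylinders with $L\ll R\ll L\sqrt{g_L}$. A constant $\phi$ gives $\Phi=\gamma/A$, which is Mirlin's law, obtained here without assuming a saddle point. The constant is the maximizer at small $\gamma$, because the Poincaré-Sobolev inequality gives

$$\|\phi^2-1/A\|^2\le\text{const}\cdot\|\nabla(\phi^2)\|_1^2\le\text{const}\cdot\|\nabla\phi\|^2 .$$

For $\epsilon D_0\mu_1\ll1$, its second variation changes sign at $\gamma=D_0A\mu_1/4$. This agrees with the wide limit of Eq. (15). For a disc it gives $t_s\simeq0.91\,t_c$, so transverse symmetry is broken before the collapse.

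The three-dimensional result has two limitations. First, beyond $t_c$ the optimal profile shrinks to the cutoff, where the vertices omitted from Eq. (6) matter. The threshold is universal, but we have not determined the size of the subsequent drop in $D(t)$. Second, microscopic traps add a contribution that the WL series does not contain [7,9], and it can dominate before $t_c$ in very thick samples.

For the example $k\ell=4$, $L=20\ell$ of Ref. [2], Eq. (25) gives $t_c\approx100\,t_D$. This is consistent with the flat curves found there at shorter times. The threshold moves to earlier times in thinner and more strongly scattering samples.

## IV. Conclusion

We have treated the crossover of $D(t)$ from a quasi-1D to a slab geometry beyond first order in WL and without self-consistency. The transversely uniform description loses stability at a time fixed by the first nonzero transverse eigenvalue of the cross-section. In a planar guide the dominant fluctuation then binds to a wall, and $D(t)$ is given in closed form for every aspect ratio. In three dimensions the all-order WL series remains a small correction to the decay rate up to a time set by the Townes profile, and a reflecting wall halves this time. In both cases the late-time scale is set by the conductance $g_L$ of a region of size $L$, and it stays finite when the width and the Heisenberg time diverge.
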